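\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}

\title{The Tur\'an Density and the Extremal Structure of 4-Uniform Odd Tight Cycles Minus an Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C_\ell^-$ be the 4-uniform tight cycle of length $\ell$ with one edge removed. Its Tur\'an density is known when $\ell$ is even. We prove that it equals $3/7$ for every odd $\ell\ge 9$. The upper bound comes from an identity which writes the distance from the extremal value as a sum of nonnegative local terms. From the case of near equality we recover a sign vector whose product is $+1$ on almost every edge. We then show that, for large $n$, every extremal $C_\ell^-$-free hypergraph on $n$ vertices consists of all 4-sets split evenly by a bipartition, together with an extremal hypergraph inside each part. This gives an exact recurrence for the Tur\'an number and determines it up to $O(n)$.
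\end{abstract}

\section{Introduction}

Few Tur\'an densities of hypergraphs are known, and many of the recent ones come from tight cycles and their relatives. We begin with the definitions. A $k$-graph is a $k$-uniform hypergraph, and $e(H)$ is the number of edges of $H$.

\head{Definition 1.1}: The Tur\'an number $\ex(n,F)$ of a $k$-graph $F$ is the largest number of edges in an $F$-free $k$-graph on $n$ vertices. A $k$-graph attaining it is called extremal. The Tur\'an density of $F$ is $\pi(F)=\lim_{n\to\infty}\ex(n,F)/\binom nk$.

\head{Definition 1.2}: For $\ell\ge5$, the 4-graph $C_\ell^-$ has vertices $v_1,\dots,v_\ell$ and edges $\{v_i,v_{i+1},v_{i+2},v_{i+3}\}$ for $1\le i\le \ell-1$, with subscripts modulo $\ell$.

A \emph{closed word} is a sequence of vertices $v_1v_2\cdots v_{\ell+2}$ with $v_{\ell+1}=v_1$ and $v_{\ell+2}=v_2$. Its \emph{windows} are the $\ell-1$ blocks of four consecutive letters. It is \emph{admissible} in a 4-graph $H$ if every window is an edge.

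\medskip
Thus $H$ contains $C_\ell^-$ if and only if it has an admissible closed word whose first $\ell$ letters are distinct. We call $H$ \emph{$C_\ell^-$-hom-free} if it has no admissible closed word at all.

\head{Definition 1.3}: The \emph{sign vector} $\sigma$ of a partition $V=X\cup Y$ is $+1$ on $X$ and $-1$ on $Y$. A 4-set is \emph{odd} if the product of its signs is $-1$, and \emph{balanced} if the sum of its signs is $0$. A balanced set which is not an edge is \emph{missing}. If $H_1,H_2$ are 4-graphs on $X,Y$, their \emph{join} $H_1*H_2$ consists of $H_1$, $H_2$ and all balanced sets.

\medskip
Starting from single vertices and taking joins, we can obtain $f(n)$ edges on $n$ vertices, where $f(1)=0$ and
$$f(n)=\max_{a+b=n,\ a,b\ge1}\Big\{\binom a2\binom b2+f(a)+f(b)\Big\}. \eqno{(1.1)}$$
These edges are the evenly split quadruples of leaves of a rooted binary tree. Their maximum limiting density $3/7$ appears in the work of Czabarka, Sz\'ekely and Wagner [5].

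We will use two standard results.

\head{Lemma 1.1} ([7]): Let $s,t\ge1$ and $c>0$, and let $n$ be large. Every family of at least $cn^s$ ordered $s$-tuples of distinct elements of an $n$-set contains a product $U_1\times\cdots\times U_s$ of disjoint sets of size $t$.

\head{Lemma 1.2} (the removal lemma, [8, 11, 12]): Let $G$ be a fixed 4-graph. A 4-graph on $n$ vertices with $o(n^{|V(G)|})$ copies of $G$ can be made $G$-free by deleting $o(n^4)$ edges.

\medskip
The windows of an admissible closed word form one of finitely many 4-graphs $G$. By Lemma 1.1 with $t=\ell$, a $C_\ell^-$-free 4-graph has $o(n^{|V(G)|})$ copies of each of them. This gives the following well-known consequence.

\head{Lemma 1.3}: A $C_\ell^-$-free 4-graph on $n$ vertices can be made $C_\ell^-$-hom-free by deleting $o(n^4)$ edges.

\medskip
For 3-graphs, Kam\v cev, Letzter and Pokrovskiy [9] found the Tur\'an density of long tight cycles. Balogh and Luo [1] proved that a long tight cycle minus an edge has density $1/4$ when its length is not divisible by 3. Lidick\'y, Mattes and Pfender [10] and Bodn\'ar, Le\'on, Liu and Pikhurko [2] extended this to all such lengths from 5 on, using flag algebras.

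For 4-graphs, Sankar [13] proved that long tight cycles of length not divisible by 4 have density $1/2$. Her concluding section discusses cycles minus an edge as a further direction. If $4\mid\ell$, then $C_\ell^-$ is 4-partite and $\pi(C_\ell^-)=0$ by Lemma 1.1. If $\ell\equiv2\pmod4$, Chen, Hou, Liu, Zhang and Zhao [3] determined the Tur\'an number for large $n$. There the extremal 4-graph consists of all odd sets of a bipartition, and the density is $1/2$. The odd lengths remain.

\head{Question 1}: Determine $\pi(C_\ell^-)$ and the extremal $C_\ell^-$-free 4-graphs when $\ell$ is odd.

\medskip
The best earlier upper bound known to us is $1/2$, which follows from [13] for large $\ell$. In Section 2 we prove that
$$\pi(C_\ell^-)=\tfrac37\qquad\text{for every odd }\ell\ge9,$$
together with a stability theorem. In Section 3 we show that, for large $n$, every extremal 4-graph is the join of two extremal 4-graphs. Consequently $\ex(n,C_\ell^-)=f(n)+O(n)$. No computer calculation is used.

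Part of the proof resembles the work of Shao, Shan and Wu [14] on odd-bipartite hypergraphs. They describe a bipartition by the matrix $P=\mathrm{diag}(\sigma)$. For a 4-graph with adjacency tensor $\mathbb A$, all edges are odd exactly when $\mathbb A=-P^{-3}\mathbb AP$. In their Theorem 2.5 they find $\sigma$ by writing a global quantity as a sum of arithmetic-geometric mean terms, one for each edge, and following the equality case through the hypergraph. Similar terms arise here for the degrees of triples, although we need none of their theorems. The outcome has the opposite sign: an extremal 4-graph has no odd edge, that is, $\mathbb A=P^{-3}\mathbb AP$.

The double count in Section 2 is a weighted relative of de Caen's argument [6]. Section 3 follows the stability method, which was used for the 3-uniform problem in [2].

Throughout the rest of the paper, $\ell\ge9$ is a fixed odd integer, and asymptotic notation refers to $n\to\infty$.

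\section{The Tur\'an density and the sign vectors of dense $C_\ell^-$-free hypergraphs}

The first lemma gives the lower bound.

\head{Lemma 2.1}: If $H_1$ and $H_2$ are $C_\ell^-$-free, then so is $H_1*H_2$. The same holds for $C_\ell^-$-hom-free 4-graphs.

\head{Proof.} Consecutive windows share three letters, while a balanced set shares at most two vertices with an edge of $H_1$ or $H_2$. So an admissible closed word lies in $H_1$, lies in $H_2$, or has only balanced windows.

In the last case the signs $\sigma_i=\sigma(v_i)$ have period 4, and $\sigma_{\ell+1}=\sigma_1$, $\sigma_{\ell+2}=\sigma_2$. If $\ell\equiv1\pmod4$, then $\sigma_1=\sigma_2=\sigma_3$. If $\ell\equiv3\pmod4$, then $\sigma_4=\sigma_1=\sigma_2$. Either way the first window is not balanced, a contradiction. \qed

\medskip
For a triple $S$ of vertices of $H$, let $N(S)$ be the set of vertices which extend $S$ to an edge, and let $d(S)=|N(S)|$. Let $\partial H$ be the set of triples with $d(S)>0$. When a 4-set $z$ is understood, we write
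$$N_a=N(z\setminus\{a\}),\qquad d_a=|N_a|\qquad(a\in z).$$

\head{Lemma 2.2}: Let $H$ be $C_\ell^-$-hom-free, and let $z=\{a,b,c,d\}$ be a 4-set.

\noindent(1). If $N_a\cap N_b\cap N_c\ne\emptyset$, then $N_d$ is disjoint from $N_a$, $N_b$ and $N_c$.

\noindent(2). If $z$ is an edge, then each of $N_a,N_b,N_c,N_d$ meets at most one of the other three.

\head{Proof.} Repeating the first four letters of an admissible closed word increases its length by 4. So it suffices to display admissible closed words for $\ell=9$ and $\ell=11$.

(1). By symmetry, suppose that $p\in N_a\cap N_b\cap N_c$ and $r\in N_c\cap N_d$, possibly with $p=r$. Then
$$bcdp,\quad acdp,\quad abdp,\quad abdr,\quad abcr \eqno{(2.1)}$$
are edges, and the two words are
$$b\,c\,d\,p\,a\,b\,d\,r\,a\,b\,c,\qquad c\,b\,p\,d\,c\,a\,p\,d\,b\,a\,r\,c\,b.$$

(2). By symmetry, suppose that $p\in N_a\cap N_b$ and $q\in N_b\cap N_c$, possibly with $p=q$. Then $abcd$, $bcdp$, $acdp$, $acdq$, $abdq$ are edges, and the two words are
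$$b\,c\,p\,d\,a\,c\,q\,d\,a\,b\,c,\qquad c\,b\,d\,p\,c\,a\,d\,q\,b\,a\,d\,c\,b.$$
\qed

\medskip
We now attach a weight to every 4-set $z$, and an arithmetic-geometric mean term to every edge $e$:
$$\omega(z)=\sum_{\substack{a\in z\\ d_a>0}}\ \sum_{b\in z\setminus\{a\}}\frac{|N_a\cap N_b|}{d_a},\qquad s(e)=\sum_{\{a,b\}\subset e}\Big(\frac{d_a}{d_b}+\frac{d_b}{d_a}-2\Big)\ge0.$$
Let $t(z)=6-\omega(z)$ if $z$ is not an edge, and $t(z)=4-\sum_{a\in z}1/d_a-\omega(z)$ if $z$ is an edge.

\head{Theorem 2.1}: Let $H=(V,E)$ be a $C_\ell^-$-hom-free 4-graph with $n$ vertices. Then we have:

\noindent(1). $t(z)\ge0$ for every 4-set $z$, and
$$6\binom n4+2|\partial H|-14e(H)=\sum_{e\in E}s(e)+\sum_{z}t(z). \eqno{(2.2)}$$

\noindent(2). $e(H)\le g(n)$, where $g(n)=\frac37\binom n4+\frac17\binom n3$. This bound is attained whenever $n$ is a power of 2.

\head{Proof.} (1). We first prove that $t(z)\ge0$.

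\head{Case 1:} $z$ is not an edge. If no vertex lies in three of the sets $N_a$, then each $a\in z$ contributes at most 1 to $\omega(z)$, so $\omega(z)\le4$. Otherwise, by Lemma 2.2(1), one of the four sets is disjoint from the other three. Then at most six terms of $\omega(z)$ are nonzero, and each is at most 1.

\head{Case 2:} $z$ is an edge. By Lemma 2.2(2), no vertex lies in three of the sets $N_a$. The vertex $a$ lies in $N_a$ and in none of the other three sets. So $a$ contributes at most $1-1/d_a$ to $\omega(z)$.

\medskip
Next we compute $\sum_z\omega(z)$. It counts the quadruples $(z,a,b,v)$ with distinct $a,b\in z$ and $v\in N_a\cap N_b$, each with weight $1/d(z\setminus\{a\})$. Put $e=(z\setminus\{a\})\cup\{v\}$. Such a quadruple corresponds bijectively to a choice of an edge $e$, distinct vertices $v,b\in e$, and a vertex $a\in N(e\setminus\{b\})\setminus\{b\}$. Also
$$\sum_{e\in E}\sum_{v\in e}\frac1{d(e\setminus\{v\})}=|\partial H|. \eqno{(2.3)}$$
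Therefore
$$\sum_z\omega(z)=\sum_{e\in E}\ \sum_{\substack{v,b\in e\\ v\ne b}}\frac{d(e\setminus\{b\})-1}{d(e\setminus\{v\})}=12e(H)+\sum_{e\in E}s(e)-3|\partial H|.$$
On the other hand, the definition of $t$ and (2.3) give
$$\sum_z\omega(z)=6\Big(\binom n4-e(H)\Big)+4e(H)-|\partial H|-\sum_zt(z).$$
Comparing the two expressions proves (2.2).

(2). The bound follows from (1) and $|\partial H|\le\binom n3$. Since
$$\binom{2m}4=2\binom m4+2m\binom m3+\binom m2^2,\qquad \binom{2m}3=2\binom m3+2m\binom m2,$$
we have $g(2m)=2g(m)+\binom m2^2$. Also $g(1)=0$. So repeated joins of equal halves attain $g(n)$ when $n$ is a power of 2, and they are $C_\ell^-$-hom-free by Lemma 2.1. \qed

\medskip
Theorem 2.1 and Lemma 1.3 answer the first part of Question 1.

\head{Theorem 2.2}: For every odd $\ell\ge9$, we have $\pi(C_\ell^-)=3/7$.

\medskip
The spectral version follows by a routine argument.

\head{Corollary 2.1}: The largest adjacency spectral radius of a $C_\ell^-$-free 4-graph with $n$ vertices is $(1/14+o(1))n^3$.

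\head{Proof.} The spectral radius is the maximum of $4\sum_{e}\prod_{v\in e}x_v$ over $x\ge0$ with $\sum_vx_v^4=1$ (see [4]). A constant vector and Theorem 2.2 give the lower bound.

Blow-ups of a $C_\ell^-$-hom-free 4-graph are $C_\ell^-$-hom-free. So for such a 4-graph Theorem 2.1 gives $\sum_e\prod_{v\in e}x_v\le(\sum_vx_v)^4/56\le n^3/56$. By H\"older's inequality, the $o(n^4)$ edges deleted in Lemma 1.3 contribute at most $o(n^4)^{3/4}=o(n^3)$. \qed

\medskip
We now recover the sign vector from near equality in (2.2).

\head{Theorem 2.3}: Let $H$ be a $C_\ell^-$-free 4-graph with $n$ vertices and $(3/7+o(1))\binom n4$ edges. Then $V(H)$ has a partition into two parts of size $n/2+o(n)$ with $o(n^4)$ missing sets and $o(n^4)$ odd edges.

\head{Proof.} By Lemma 1.3 we may assume that $H$ is $C_\ell^-$-hom-free. Then both sums in (2.2) are $o(n^4)$. In this proof, ``almost all $j$-tuples'' means all but $o(n^j)$ of them.

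Call a 4-set $z$ \emph{regular} if $t(z)\le\eta$ and, when $z$ is an edge, also $s(z)\le\eta$ and $\sum_{a\in z}1/d_a\le\eta$. By (2.2) and (2.3), we can choose $\eta=\eta(n)\to0$ so that almost all 4-sets are regular. A regular non-edge has $\omega\ge6-\eta$, and a regular edge has $\omega\ge4-2\eta$. So Lemma 2.2 and the two cases in the proof of Theorem 2.1 give the following facts.

\smallskip
\noindent(i). For a regular non-edge, three of the sets $N_a$ have a common vertex. The fourth, which we call \emph{isolated}, is disjoint from them.

\noindent(ii). For a regular edge, the sets $N_a$ form two pairs. Two sets meet if and only if they form a pair.

\noindent(iii). For every regular 4-set, $N_a\cap N_b\ne\emptyset$ implies $|N_a\cap N_b|\ge(1-2\eta)d_a$.

\smallskip
Write $A\approx B$ if $|A\triangle B|=O(\eta n)$, with an absolute constant. By (iii), two intersecting sets $N_a,N_b$ of a regular 4-set satisfy $N_a\approx N_b$.

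\head{Step 1:} Choosing the signs. By (2.3), the number of edges whose four triples all have degree less than $0.4n$ is at most $0.1n\binom n3=(0.4+o(1))\binom n4$. Since $3/7>0.4$, there are $\Omega(n^4)$ edges containing a triple of degree at least $0.4n$.

By averaging, we can choose one of them, $\{x_1,x_2,x_3,x_4\}$, with the following property. For almost all $(y_1,y_2,y_3,y_4)\in V^4$, the eight vertices $x_i,y_i$ are distinct and any four of them form a regular set. In particular the chosen edge is regular.

Let $A_i=N_{x_i}$ for this edge. Since its term $s$ is at most $\eta$, the sizes of the $A_i$ differ by $o(n)$, and they are at least $(0.4-o(1))n$. By (ii) and (iii), we may number the vertices so that $A_1\approx A_2$, $A_3\approx A_4$ and $A_1\cap A_3=\emptyset$. Put
$$X=A_1,\qquad Y=A_3,\qquad R=V\setminus(X\cup Y).$$

\head{Step 2:} Spreading along edges. For $y\in A_1\times\cdots\times A_4$ and $0\le j\le4$, let $y^{(j)}=(y_1,\dots,y_j,x_{j+1},\dots,x_4)$. Let $N_i^{(j)}$ be the neighbourhood of the triple obtained from $y^{(j)}$ by deleting its $i$th entry. We claim that, for almost all $y$, the tuple $y^{(j)}$ is an edge and $N_i^{(j)}\approx A_i$ for every $i$.

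This is clear for $j=0$. Suppose that it holds for $j-1$. The set $N_j^{(j-1)}\approx A_j$ does not depend on $y_j$, so it contains $y_j$ for almost all $y$. Then $y^{(j)}$ is an edge, and $N_j^{(j)}=N_j^{(j-1)}$. For $i\ne j$, the sets $N_i^{(j-1)}$ and $N_i^{(j)}$ both contain the $i$th entry of $y^{(j)}$. They are neighbourhoods of two triples whose union is a regular 4-set, so $N_i^{(j)}\approx N_i^{(j-1)}$. This proves the claim.

Taking $j=4$, we see that almost all triples of type $XXY$ have neighbourhood $\approx Y$, and almost all triples of type $XYY$ have neighbourhood $\approx X$. Hence $X\cup Y$ contains $o(n^4)$ missing sets and $o(n^4)$ odd edges. Also, only $o(n^4)$ edges have type $XXYR$ or $XYYR$.

\head{Step 3:} $|R|=o(n)$. For almost all $(x,x',y,r)\in X\times X\times Y\times R$, the set $xx'yr$ is a regular non-edge and $N(xx'y)\approx Y$. Suppose that $N(xx'y)$ is not its isolated set. Then by (i) and (iii), $N(xyr)\approx Y$ or $N(x'yr)\approx Y$. Only $o(n^3)$ triples of type $XYR$ have neighbourhood $\approx Y$, because there are $o(n^4)$ edges of type $XYYR$. So $N(xx'y)$ is the isolated set for almost all choices. The same argument applies with $X$ and $Y$ interchanged.

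Thus almost all triples $S=xyr$ of type $XYR$ have the following property. For all but $o(n)$ vertices $u\in X\cup Y$, the set $S\cup\{u\}$ is a regular non-edge with isolated set $N(xyu)$. Moreover $N(xyu)\approx Y$ if $u\in X$, and $N(xyu)\approx X$ if $u\in Y$.

For such a triple $S$, fact (i) gives
$$0<d(S)\le|R|+o(n)\le(0.2+o(1))n,$$
and fact (iii) gives
$$\sum_{v\in N(S)}d(xrv)\ \ge\sum_{u\in X\cup Y,\ u\ne x}|N(S)\cap N(xru)|\ \ge\ (0.8-o(1))\,n\,d(S).$$
It follows that
$$\sum_{v\in N(S)}s(S\cup\{v\})\ \ge\sum_{v\in N(S)}\Big(\frac{d(xrv)}{d(S)}-2\Big)\ \ge\ (0.4-o(1))n.$$
Each edge contains four triples, and $\sum_es(e)=o(n^4)$. Hence $|X||Y||R|=o(n^3)$, and so $|R|=o(n)$. Adding $R$ to $X$ gives the required partition. \qed

\section{The extremal $C_\ell^-$-free hypergraphs and their numbers of edges}

In this section we remove the errors in Theorem 2.3. Lemma 3.1 deals with vertices which fit neither side. Lemma 3.2 compares odd edges with missing sets when all vertices fit.

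We will display closed words with some positions left open. Each word comes with a \emph{pattern}, such as $YXXY$, which is extended with period 4. An open position $i$ is to be filled with a vertex from the side given by the $i$th letter of the pattern.

The \emph{link} of a vertex $v$ is the set of triples which form an edge with $v$. Given a partition $(X,Y)$, put $m=n/2$. We denote the numbers of triples of types $XXY$, $XYY$, $XXX$ and $YYY$ in the link of $v$ by
$$\alpha_v\frac{m^3}2,\qquad\beta_v\frac{m^3}2,\qquad\alpha'_v\frac{m^3}6,\qquad\beta'_v\frac{m^3}6,$$
respectively.

\head{Lemma 3.1}: Let $H$ be a $C_\ell^-$-free 4-graph with $n$ vertices. Let $(X,Y)$ be a partition into parts of size $m+o(n)$ with $o(n^4)$ missing sets. Then, uniformly over the vertices $v$ with $\alpha_v\ge\beta_v$,
$$3-3\alpha_v-3\beta_v-\alpha'_v\ \ge\ 1-\alpha_v-o(1). \eqno{(3.1)}$$
The symmetric statement holds when $\beta_v\ge\alpha_v$.

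\head{Proof.} It suffices to treat an arbitrary sequence of vertices $v=v(n)$. We use the following observation twice.

Suppose that there are $\Omega(n^j)$ $j$-tuples of vertices, with prescribed sides, in which prescribed triples belong to the link of $v$. Append to each tuple two vertices of $X$ and two of $Y$, called fillers. After discarding $o(n^{j+4})$ tuples, the entries are distinct and different from $v$, and every balanced set of entries is an edge. Lemma 1.1 then gives $\ell$ interchangeable copies of each entry.

So we obtain a copy of $C_\ell^-$ from any admissible closed word on $v$ and the entries in which $v$ occurs once among the first $\ell$ letters. In the words below, the open positions receive the fillers, one filler for each residue class modulo 4.

\head{Claim 1:} Let $D_1(w)$ and $D_2(w)$ be the numbers of link triples of types $XXY$ and $XYY$ containing $w$. Then $\sum_wD_1(w)D_2(w)=o(n^5)$.

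Otherwise, by symmetry, there are $\Omega(n^5)$ tuples with $w,x\in X$ and $y,y',y''\in Y$ such that $wxy$ and $wy'y''$ are in the link. We use the words
$$\begin{array}{lll}
\ell\equiv1\pmod4:& v\,w\,x\,y\cdots w\,y'\,y''\,v\,w&\text{with pattern }YXXY,\\
\ell\equiv3\pmod4:& v\,w\,y'\,y''\cdots w\,x\,y\,v\,w&\text{with pattern }XXYY.
\end{array}$$
Every window containing $v$ is one of the given edges, and every other window is balanced. This is a contradiction.

\head{Claim 2:} There are $o(n^4)$ tuples with $x,x',x''\in X$ and $y\in Y$ such that $xx'x''$ and $xx'y$ are both in the link.

Otherwise we get a contradiction in the same way from the words
$$\begin{array}{lll}
\ell\equiv1\pmod4:& x''\,x\,x'\,v\,y\,x\,x'\cdots x''\,x&\text{with pattern }YXXY,\\
\ell\equiv3\pmod4:& x\,x''\,v\,x'\,x\,y\cdots x\,x''&\text{with pattern }XYYX.
\end{array}$$

Now let $W=\{w:D_1(w)\ge D_2(w)\}$, and let $a$ and $b$ be the proportions of $X$ and $Y$ lying in $W$. By Claim 1 and the Cauchy--Schwarz inequality, $\sum_w\min(D_1(w),D_2(w))=o(n^3)$. So all but $o(n^3)$ link triples of type $XXY$ lie inside $W$, and all but $o(n^3)$ link triples of type $XYY$ avoid $W$. Hence
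$$\alpha_v\le ab+o(1),\qquad\beta_v\le(1-a)(1-b)+o(1),$$
and thus $\sqrt{\alpha_v}+\sqrt{\beta_v}\le1+o(1)$. Since $\beta_v\le\alpha_v$, we obtain
$$\alpha_v+3\beta_v\le(\sqrt{\alpha_v}+\sqrt{\beta_v})^2\le1+o(1). \eqno{(3.2)}$$

For $x,x'\in X$, let $p$ and $q$ be the proportions of $X$ and $Y$ which extend $vxx'$ to an edge. Then $p+q\le1+pq$. Averaging over $(x,x')$ and using Claim 2 gives
$$\alpha'_v+\alpha_v\le1+o(1). \eqno{(3.3)}$$
The sum of (3.2) and (3.3) is (3.1). \qed

\head{Lemma 3.2}: There is $\varepsilon=\varepsilon(\ell)\in(0,1/2)$ such that the following holds for large $n$. Let $H$ be a $C_\ell^-$-free 4-graph on $X\cup Y$, where $X,Y$ are disjoint, $|X|,|Y|\ge0.49n$ and $|X|+|Y|\le n$. Let $M$ be the family of missing sets and $B$ the family of odd edges. If every vertex lies in at most $\varepsilon n^3$ missing sets, then $|B|\le|M|/2$.

\head{Proof.} Put $\gamma=1/(100\ell)$ and assume $\varepsilon<\gamma$. The constants implied by $O(\cdot)$ in this proof depend only on $\ell$.

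Consider the sets $T$ with $|T|\le3$ which have at most two vertices on each side. Call $T$ \emph{good} if it lies in at most $\gamma n^{4-|T|}$ missing sets, and \emph{bad} otherwise. The empty set and all single vertices are good. A triple of type $XXY$ or $XYY$ is \emph{clean} if it and its three pairs are good, and \emph{unclean} otherwise. Double counting gives the following bounds.

\smallskip
\noindent(i). There are $O(|M|/n^2)$ bad pairs, and each vertex lies in $O(\varepsilon n)$ of them.

\noindent(ii). There are $O(|M|/n)$ unclean triples, and each vertex lies in $O(\varepsilon n^2)$ of them.

\smallskip
Suppose that a closed word has some positions fixed, with distinct vertices among its first $\ell$ positions. Suppose also that each window is either a known edge, or follows the pattern and has a good set as its fixed part. Fill the open positions independently and uniformly from the prescribed sides. A given window is then missing with probability at most $4\gamma/0.49^4<70\gamma$, and a repetition occurs with probability $O(1/n)$. So some choice gives a copy of $C_\ell^-$. Hence no such word exists.

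By symmetry, it suffices to count the odd edges $x_1x_2x_3y$ with $x_1,x_2,x_3\in X$ and $y\in Y$.

\head{Case 1:} All three triples $x_ix_jy$ are unclean. For fixed $y$, the pairs $xx'$ with $xx'y$ unclean form a graph with $m_y=O(\varepsilon n^2)$ edges. This graph has at most $m_y^{3/2}=O(\sqrt\varepsilon\,n\,m_y)$ triangles. By (ii), the number of odd edges in this case is $O(\sqrt\varepsilon\,|M|)$.

\head{Case 2:} The edge contains two bad pairs with a common vertex. By (i), there are $O(|M|/n^2)\cdot O(\varepsilon n)\cdot n=O(\varepsilon|M|)$ such edges.

\head{Case 3:} Neither of the above holds. We may assume that $x_1x_2y$ is clean.

\head{Subcase 3.1:} $\ell\equiv1\pmod4$. The word
$$x_3\,x_1\,x_2\,y\cdots x_3\,x_1\qquad\text{with pattern }YXXY$$
shows that $x_1x_3$ is bad. In the same way $x_2x_3$ is bad. This puts the edge in Case 2, so this subcase does not occur.

\head{Subcase 3.2:} $\ell\equiv3\pmod4$. The word
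$$x_3\,y\,x_1\,x_2\cdots x_3\,y\qquad\text{with pattern }YYXX$$
shows that $x_3y$ is bad. Since we are not in Case 2, the pairs $x_1x_3$ and $x_2x_3$ are good.

Fix the bad pair $x_3y$. Suppose that two edges of this subcase arise from pairs $x_1x_2$ and $x_1'x_2$ with a common vertex. Then the word
$$x_1\,x_3\,y\,x_2\,x_1'\cdots x_1\,x_3\qquad\text{with pattern }XYYX$$
gives a contradiction. Indeed, its first two windows are these edges, the triple $x_1'x_2y$ is clean, and the pair $x_1x_3$ is good. So each bad pair accounts for at most $n$ edges, and by (i) this subcase has $O(|M|/n)$ edges.

\medskip
Altogether $|B|=O(\sqrt\varepsilon+1/n)\,|M|$. This is at most $|M|/2$ when $\varepsilon$ is small and $n$ is large. \qed

\medskip
We can now answer the second part of Question 1.

\head{Theorem 3.1}: For every odd $\ell\ge9$ there is $n_0$ such that the following statements hold for $n\ge n_0$.

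\noindent(1). Every extremal $C_\ell^-$-free 4-graph with $n$ vertices is the join of two extremal $C_\ell^-$-free 4-graphs, each with $n/2+o(n)$ vertices.

\noindent(2). $\displaystyle \ex(n,C_\ell^-)=\max_{a+b=n,\ a,b\ge1}\Big\{\binom a2\binom b2+\ex(a,C_\ell^-)+\ex(b,C_\ell^-)\Big\}$.

\head{Proof.} (1). Let $H$ be extremal. By Theorem 2.2, we can apply Theorem 2.3 to obtain a partition $(X_0,Y_0)$. Define $\alpha_v,\beta_v,\alpha_v',\beta_v'$ with respect to this partition, and take $\varepsilon$ from Lemma 3.2. Put
$$Y^*=\{v:\alpha_v\ge\beta_v\},\qquad X^*=V\setminus Y^*,\qquad U=\{v:\max(\alpha_v,\beta_v)<1-\varepsilon\}.$$

There are $o(n^4)$ missing sets and odd edges. So all but $o(n)$ vertices of $X_0$ have $\beta_v=1-o(1)$ and $\alpha_v=o(1)$, and the symmetric statement holds for $Y_0$. Hence $|U|=o(n)$, and $(X^*,Y^*)$ differs from $(X_0,Y_0)$ in $o(n)$ vertices.

Let $H^*=H[X^*]*H[Y^*]$, which is $C_\ell^-$-free by Lemma 2.1. With respect to $(X^*,Y^*)$, the difference $e(H^*)-e(H)$ is the number of missing sets of $H$ minus the number of its odd edges. We split this difference according to the number of vertices in $U$.

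\head{No vertex in $U$.} A vertex outside $U$ lies in at most $\varepsilon m^3/2+o(n^3)\le\varepsilon n^3$ missing sets. Let $M$ and $B$ be the families of missing sets and odd edges of $H-U$. By Lemma 3.2, the contribution is $|M|-|B|\ge|M|/2$.

\head{Exactly one vertex $v$ in $U$.} By symmetry, suppose that $v\in Y^*$. The missing sets through $v$ come from the triples of type $XXY$ outside its link. The odd edges through $v$ come from the triples of types $XYY$ and $XXX$ in its link. By Lemma 3.1, the contribution of $v$ is
$$(3-3\alpha_v-3\beta_v-\alpha_v')\frac{m^3}6+o(n^3)\ \ge\ \frac{\varepsilon n^3}{50}.$$

\head{At least two vertices in $U$.} The contribution is at least $-|U|^2n^2$.

\medskip
Since $H$ is extremal, we obtain
$$0\ \ge\ e(H^*)-e(H)\ \ge\ \frac{|M|}2+|U|\,n^2\Big(\frac{\varepsilon n}{50}-|U|\Big).$$
As $|U|=o(n)$, this forces $U=\emptyset$ and $M=\emptyset$. Then $B=\emptyset$ by Lemma 3.2, so $H=H^*$. Both $H[X^*]$ and $H[Y^*]$ are extremal, since otherwise Lemma 2.1 would give a larger $C_\ell^-$-free 4-graph.

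(2). The upper bound follows from (1), and the lower bound from Lemma 2.1. \qed

\head{Corollary 3.1}: For every odd $\ell\ge9$ there is a constant $C$ such that, for all $n$,
$$f(n)\le\ex(n,C_\ell^-)\le f(n)+Cn.$$
If $n$ is a power of 2, then $f(n)=\frac37\binom n4+\frac17\binom n3$.

\head{Proof.} The lower bound follows from Lemma 2.1. With $C=n_0^3$, the upper bound is trivial for $n<n_0$. For $n\ge n_0$ it follows by induction from Theorem 3.1(2) and (1.1). The last statement follows from Lemma 2.1 and Theorem 2.1(2). \qed

\section{Final Remarks}

The proof of Theorem 2.1 uses only two local facts. The first is Lemma 2.2(1). The second is that no five vertices span four edges. Both hold in any 4-graph containing no homomorphic image of the 4-graph $F$ with six vertices and the five edges (2.1), because identifying $p$ and $r$ in $F$ gives four edges on five vertices. Also $C_9^-$ maps homomorphically to $F$, so the iterated joins are $F$-free. Hence $\pi(F)=3/7$ as well.

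Our results do not cover $\ell=5$ and $\ell=7$, for which the words in Lemma 2.2 are too long. Lemma 2.1 still gives the lower bound $3/7$ in these two cases, but we do not know the densities.

For even $k\ge6$, one can take all $k$-sets which meet both halves of a bipartition and have sign product $+1$, and then iterate inside each half. The resulting density is $(2^{k-2}-1)/(2^{k-1}-1)$. We do not know whether this is the Tur\'an density of a long $k$-uniform tight cycle minus an edge whose length is coprime to $k$.

\end{document}
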